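# Shot noise of selective subpopulations in steady and oscillating neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural populations communicate through subsets of their neurons, whose output carries finite-size shot noise. For quadratic integrate-and-fire neurons, the spectrum of this noise has been derived, by formal linearization, for an unbiased subset of one population at a steady state with instantaneous synapses. We obtain the full cross-spectral matrix for overlapping subpopulations of a modular network. Membership may depend on excitability, synapses may have either sign and finite time constants, and the collective state may be an equilibrium or a limit cycle. The formula is proved from the spiking dynamics as a central limit theorem, for observation times growing as a small power of the network size $N$. We show that the known mixture law for subpopulation spectra persists on limit cycles, and that at an equilibrium it holds if and only if the selection is unbiased. We also show that, on these time scales, the phase of a collective rhythm diffuses at order $1/N$, although the neurons are deterministic. The diffusion coefficient is an explicit sum over firing rates commensurate with the rhythm. It is strictly positive on every stable cycle of the standard model of inhibitory gamma oscillations.

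> **The neurons that carry signals from one brain area to another need not be a fair sample of their population, and the population often oscillates. Both facts change the noise that the target receives. We calculate this noise from a low-dimensional neural mass model and the response of a single neuron to periodic input, and we prove that the result describes the spiking network. The calculation also identifies the neurons that make a collective rhythm lose time: those that fire, for example, once every two cycles or twice every three.**

## I. Introduction

Next-generation neural mass models describe infinite populations of quadratic integrate-and-fire (QIF) neurons exactly, for Lorentzian [1] and other rational [2] distributions of bias currents. Klinshov and Kirillov [3] treated finite populations by a nesting method, in which the shot noise of independent neurons drives the neural mass model; see also [4].

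Kirillov, Goryunov, Zhu and Klinshov [5] applied this method to a random subpopulation containing a fraction $\alpha$ of the neurons. They found the mixture law

$$W_\alpha=\alpha W+(1-\alpha)\tilde W, \tag{1}$$

where $W$ is the spectrum of the whole population and $\tilde W$ is that of independent neurons. Their derivation assumes that input fluctuations leave the microscopic noise unchanged, and they check it numerically. They leave open excitatory coupling, limit cycles, finite synaptic times, and subpopulations with their own parameter distribution.

Other approaches to deterministic ensembles include system-size expansions for theta neurons [6] and a covariance theory for the Kuramoto–Sakaguchi model that assumes Gaussian fluctuations [7]. Central limit theorems are available for stochastically spiking neurons [8]. Collective phase diffusion of order $1/N$ is known for noisy units [9]. For several ensembles of deterministic periodic oscillators, simulations instead give exponents near $-2$ and $-2.5$ [10].

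We treat the four open cases of [5] together. The separation into free noise and macroscopic response is the idea of [3]. We prove its validity and calculate both parts around a periodic state (Theorem 1). We then examine when Eq. (1) holds (Corollary 1) and derive the phase diffusion coefficient (Theorem 2).

## II. Microscopic model of the network

Consider $N$ neurons in finitely many populations. Neuron $j$ has a population label $p_j$, a bias current $\eta_j$, and a vector $a_j\in\mathbb R^L$ of bounded nonnegative output weights. The triples $(p_j,\eta_j,a_j)$ are independent, with a common law that does not depend on $N$. The potentials obey

$$\dot V_j=V_j^2+\eta_j+I_{p_j}(t), \tag{2}$$

with a spike at $+\infty$ and reset to $-\infty$. If $n_j(t)$ counts the spikes in $(0,t]$, the network output is the vector

$$s(t)=\frac1N\sum_j a_j\,\dot n_j(t). \tag{3}$$

We call its components *channels*. A subpopulation of relative size $\alpha$ corresponds to a channel with weight $1/\alpha$ on its members and zero elsewhere. The inputs are

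$$I=Js+Ky,\qquad \dot y=-\Gamma y+Fs. \tag{4}$$

Here $J,K,\Gamma,F$ are real matrices, and the eigenvalues of $\Gamma$ have positive real parts. This includes instantaneous, exponential and rise-and-decay synapses, from any channel to any population.

Let $g_p(\eta)$ be the joint density of $(p,\eta)$.

**Assumption R.** The functions $g_p(\eta)$ and $g_p(\eta)\mathbb E[a\,|\,p,\eta]$ are rational with simple poles, and $\mathbb E[aa^{\mathsf T}|\,p,\eta]$ is continuous in $\eta$.

The Lorentzian density and the quartic density of [5] are both admissible. Partial fractions and integrability give

$$g_p(\eta)\mathbb E[a\,|\,p,\eta]=\frac1\pi\operatorname{Im}\sum_{k:\,p(k)=p}\frac{c_k}{\eta-z_k},\qquad \operatorname{Im}\sum_{k:\,p(k)=p}c_k=0, \tag{5}$$

where $\operatorname{Im}z_k>0$, $c_k\in\mathbb C^L$, and $p(k)$ is the population to which pole $k$ belongs.

Throughout, $\omega=2\pi\nu$, and $\lesssim$ hides constants independent of $N$ and of the neuron. The observation time is

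$$T=N^\gamma,\qquad 0<\gamma<1/45.$$

## III. Neural mass model

The reduction of [1,2] gives

$$\dot w_k=w_k^2+z_k+I_{p(k)},\qquad r=\frac1\pi\operatorname{Im}\sum_kc_kw_k,\qquad \operatorname{Im}w_k>0. \tag{6}$$

Collect $(w,y)$ into a real vector $x$. Equations (4) and (6) become

$$\dot x=f(x)+Ds,\qquad r=Cx, \tag{7}$$

with $f$ quadratic and $C,D$ constant matrices. The infinite network has $s=r$.

**Assumption S.** With $s=r$, Eq. (7) has a $P$-periodic solution $x^0(t)$. It is either a linearly stable equilibrium, in which case $P$ is arbitrary, or a cycle with a simple Floquet multiplier $1$ and all other multipliers strictly inside the unit circle.

Write $r^0$ and $I^0$ for its outputs and inputs, and put $A(t)=f'(x^0(t))+DC$. By Floquet theory, the propagator of $A$ is

$$\Pi(t,t')=\dot x^0(t)\ell(t')+\Pi_s(t,t'),\qquad \|\Pi_s(t,t')\|\lesssim e^{-c(t-t')} \tag{8}$$

for $t\ge t'$ and some $c>0$. The row vector $\ell$ is periodic, with $\dot\ell=-\ell A$ and $\ell\dot x^0=1$. At an equilibrium the first term is absent.

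We call a neuron *free* if it receives $I_p^0$ instead of $I_p$. The substitution $V=-\dot u/u$ turns its equation into Hill's equation $\ddot u+(\eta+I_p^0)u=0$, so its period map is a Möbius transformation [11,12]. The $\eta$ axis splits into gaps and bands.

In a gap the neuron is *locked*. It has an attracting real periodic orbit $w(\eta,t)$, with an integer number of spikes per period, possibly zero.

In a band the neuron is *drifting*. Its equation has a periodic solution $w(\eta,t)$ with $\operatorname{Im}w>0$. Substitution shows that the real solutions are $V=\operatorname{Re}w-\operatorname{Im}w\,\cot\pi(\theta+\Phi)$ with $\theta\in[0,1)$. Their spike counts are

$$n^0(t)=\lfloor\theta+\Phi(t)\rfloor,\qquad \Phi(t)=\frac1\pi\int_0^t\operatorname{Im}w\,dt'. \tag{9}$$

Let $\rho$ be the mean firing rate of a free neuron. The rate density of drifting neurons is $G_p(\rho)=g_p(\eta)\,d\eta/d\rho$. We set $G_p=0$ for $\rho\le0$.

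The network starts in the microscopic state corresponding to $x^0$. Thus $y(0)=y^0(0)$, locked neurons start on their attracting orbits, and drifting neurons have independent uniform $\theta_j$.

## IV. Shot noise of the entire network

Define the integrated full and free shot noises by

$$Y(t)=\frac1N\sum_ja_jn_j(t)-\int_0^tr^0dt',\qquad Y^0(t)=\frac1N\sum_ja_jn_j^0(t)-\int_0^tr^0dt'.$$

The free neurons have the same parameters and initial potentials as the coupled ones. The nesting method replaces $Y$ by $Y^{\rm lin}$, where

$$d\xi=A\xi\,dt+D\,dY^0,\qquad \xi(0)=0,\qquad Y^{\rm lin}=Y^0+\int_0^tC\xi\,dt'. \tag{10}$$

**Proposition 1.** *Under Assumptions R and S, with probability tending to one,*

$$\int_0^T|Y-Y^{\rm lin}|\,dt\lesssim T^8N^{-2/3}. \tag{11}$$

The proof is given in Appendices B and C.

Next we describe free noise passed through a periodic gain. For a $P$-periodic $C^1$ matrix $B(t)$ with $L$ columns, define

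$$\mathcal W[B](\nu)=\sum_p\sum_{q\ne0}\sum_{m\in\mathbb Z}\frac{G_p(\rho_{qm})}{|q|}\,\mathbb E\big[b_qb_q^\dagger\,\big|\,p,\rho=\rho_{qm}\big],\qquad \rho_{qm}=\frac{\nu+m/P}{q}, \tag{12}$$

where

$$b_q=\frac1P\int_0^PB(t)a\;e^{2\pi i(q\Phi(t)-\nu t)}\,\dot\Phi(t)\,dt. \tag{13}$$

The term $(q,m)$ is the $q$th harmonic of a spike train, shifted by $m$ harmonics of the rhythm.

**Proposition 2.** *The series (12) converges and is jointly continuous in $\nu$ and $B\in C^1$. Let $h$ range over finitely many real Lipschitz functions on $[0,1]$, and let*

$$\psi_h(t)=h(t/T)e^{-i\omega t}B(t)+O(1/T)$$

*be nonrandom, with a uniform remainder. Suppose that either (i) $2\nu P\notin\mathbb Z$, or (ii) $\nu=0$, $B$ is real, and each $h$ has integral zero. Then the vectors $\sqrt{N/T}\int_0^T\psi_h\,dY^0$ converge jointly in distribution to centered Gaussian vectors $\chi_h$ with*

$$\mathbb E\,\chi_h\chi_{\tilde h}^\dagger=\mathcal W[B](\nu)\int_0^1h\tilde h\,du.$$

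*The limit is circular complex in case (i) and real in case (ii).*

The proof is given in Appendix D.

The gain of the network is

$$B_\nu(t)=\mathbb 1+\Lambda_\nu(t)D,\qquad \dot\Lambda_\nu=\Lambda_\nu(i\omega-A)-C, \tag{14}$$

where $\Lambda_\nu$ is the $P$-periodic solution. It exists and is unique for $\nu P\notin\mathbb Z$, since $e^{i\omega P}$ is then not a Floquet multiplier.

A *taper* is a real function on $\mathbb R$ that vanishes outside $[0,1]$ and has a Lipschitz derivative. The Hann window is an example. Spectra are measured through

$$\hat s_h(\nu)=\sqrt{\frac NT}\int_0^Th(t/T)e^{-i\omega t}\,[s(t)-r^0(t)]\,dt.$$

**Theorem 1.** *Suppose that Assumptions R and S hold and $2\nu P\notin\mathbb Z$. For tapers $h_1,\dots,h_d$ orthonormal in $L^2[0,1]$, the vectors $\hat s_{h_i}(\nu)$ converge jointly in distribution to independent centered circular Gaussian vectors with covariance*

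$$\boxed{\;\mathsf W(\nu)=\mathcal W[B_\nu](\nu).\;} \tag{15}$$

*At an equilibrium this holds for every $\nu\ne0$.*

In particular, the Welch estimate $d^{-1}\sum_i\hat s_{h_i}\hat s_{h_i}^\dagger$ from a single run converges in probability to $\mathsf W(\nu)$, as $N\to\infty$ and then $d\to\infty$.

*Proof.* Put $\psi=h(t/T)e^{-i\omega t}$. By integration by parts and Eq. (11), replacing $Y$ by $Y^{\rm lin}$ changes $\hat s_h$ by $O(T^{15/2}N^{-1/6})=o(1)$ with probability tending to one. Equation (10) gives

$$\int_0^T\psi\,dY^{\rm lin}=\int_0^T(\psi\mathbb 1+\lambda D)\,dY^0,\qquad \lambda(t)=\int_t^T\psi(t')C\,\Pi(t',t)\,dt'. \tag{16}$$

By Eq. (14),

$$e^{-i\omega t'}C\,\Pi(t',t)=-\partial_{t'}\big[e^{-i\omega t'}\Lambda_\nu(t')\Pi(t',t)\big].$$

Let $\Lambda^{(2)}$ be the periodic solution of the differential equation in (14) with $C$ replaced by $\Lambda_\nu$. Two integrations by parts give

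$$\lambda(t)=e^{-i\omega t}\Big[h\Lambda_\nu+\frac{h'}{T}\Lambda^{(2)}\Big]+\frac1{T^2}\int_t^Th''(t'/T)e^{-i\omega t'}\Lambda^{(2)}(t')\Pi(t',t)\,dt'.$$

Since $\Pi$ is bounded, $\psi\mathbb 1+\lambda D=\psi B_\nu+O(1/T)$. Proposition 2(i) now applies. At an equilibrium, choose $P$ with $2\nu P\notin\mathbb Z$. ∎

At an equilibrium $\Phi=\rho t$, so only $m=0$ contributes to Eq. (12). For $\nu>0$ the result becomes

$$\mathsf W=(\mathbb 1-R\hat J)^{-1}\,\tilde{\mathsf W}\,\big[(\mathbb 1-R\hat J)^{-1}\big]^\dagger,\qquad \tilde{\mathsf W}=\sum_p\sum_{q\ge1}\frac{\nu^2}{q^3}G_p\Big(\frac\nu q\Big)\,\mathbb E\Big[aa^{\mathsf T}\Big|\,p,\rho=\frac\nu q\Big]. \tag{17}$$

Here $\hat J=J+K(i\omega+\Gamma)^{-1}F$ is the synaptic transfer matrix. Linearizing Eq. (6) gives the $p$th column of $R$:

$$\frac1{2\pi i}\sum_{k:\,p(k)=p}\Big[\frac{c_k}{i\omega-2w_k}-\frac{\bar c_k}{i\omega-2\bar w_k}\Big],\qquad w_k=i\sqrt{z_k+I_p^0}.$$

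## V. Shot noise of a subpopulation

Take one population with density $g$ and two channels. Channel 0 has weight one and provides all recurrent input. Channel 1 reads a subpopulation, which each neuron joins with probability $\alpha\varphi(\eta)$, where $\int\varphi g\,d\eta=1$. The selection is *unbiased* if $\varphi\equiv1$.

In the normalization of [5], $W=\mathsf W_{00}$ and $W_\alpha=\alpha\mathsf W_{11}$. Let $\tilde W=\mathcal W[\mathbb 1]_{00}$ be the free spectrum, and let $\tilde W_\varphi$ be the same expression with $g$ replaced by $\varphi g$ at fixed input $I^0$. Dividing the output by the actual subpopulation size instead of $\alpha N$ does not change the limit. Indeed, the ratio of the two sizes is $1+O(N^{-1/2})$ in probability, and $\int\psi r^0dt=O(1)$.

Only column 0 of $\Lambda_\nu D$ is nonzero. Call its entries $\beta_0$ and $\beta_1$.

**Corollary 1.** *(a) For unbiased selection, Eq. (1) holds on limit cycles as well as at equilibria, for all synapses of the form (4).*

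*(b) At an equilibrium, $\beta_l=\hat JR_l/(1-\hat JR_0)$ and*

$$W_\alpha=(1+2\alpha\operatorname{Re}\beta_1)\,\tilde W_\varphi+\alpha|\beta_1|^2\,\tilde W. \tag{18}$$

*(c) At an equilibrium, if Eq. (1) holds on an interval of frequencies, then $\varphi\equiv1$.*

*Proof.* For a scalar function $\beta(t)$, let $b_q[\beta]$ denote Eq. (13) with $Ba$ replaced by $\beta$. The weight of channel 1 has conditional mean $\varphi$ and variance $\varphi(1-\alpha\varphi)/\alpha$. Hence $W_\alpha$ is the sum (12) with the conditional expectation replaced by

$$\alpha\,\big|\varphi\,b_q[1]+b_q[\beta_1]\big|^2+\varphi(1-\alpha\varphi)\,\big|b_q[1]\big|^2. \tag{19}$$

If $\varphi\equiv1$, then $\beta_1=\beta_0$, which proves (a). At an equilibrium $\beta_1$ is constant in time and is read from Eq. (17). Expanding (19) proves (b).

For (c), Eqs. (1) and (18) imply

$$\tilde W_\varphi-\tilde W=\mathcal Q(\nu)\tilde W,$$

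where $\mathcal Q$ is rational and vanishes at infinity, because $\beta_0$ and $\beta_1$ do. The density $G(\rho)=2\pi^2\rho\,g(\pi^2\rho^2-I^0)$ extends to a rational function with simple poles, as does $\varphi G$. Both sides of the identity therefore continue meromorphically to the plane.

A pole $\rho_*$ of $G$ contributes the residue $\rho_*^2\operatorname{Res}_{\rho_*}G$ to $\tilde W$ at each point $q\rho_*$. The residues of $\tilde W$ are thus bounded, and those of $\mathcal Q\tilde W$ tend to zero at infinity.

If $\varphi\not\equiv1$, then $(\varphi-1)G$ has a pole, since it vanishes at infinity. Take one, $\rho_*$, of least modulus. For all large primes $q$, the point $q\rho_*$ is not a positive integer multiple of any of its other poles. So $\tilde W_\varphi-\tilde W$ has the same nonzero residue at all these points, a contradiction. ∎

## VI. Phase diffusion of the collective rhythm

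Now let $x^0$ be a limit cycle, with $r^0=\sum_k\hat r_ke^{2\pi ikt/P}$. The row vector $Z(t)=\ell(t)D$ is the macroscopic phase response [13] to a pulse in each channel. Define $\sigma\ge0$ by

$$\sigma^2=\mathcal W[Z](0)=2\sum_p\sum_{q,m\ge1}\frac1q\,G_p\Big(\frac m{qP}\Big)\,\mathbb E\bigg[\Big|\frac1P\int_0^PZa\,e^{2\pi iq\Phi}\dot\Phi\,dt\Big|^2\,\bigg|\,p,\rho=\frac m{qP}\bigg]. \tag{20}$$

**Theorem 2.** *Suppose that Assumptions R and S hold, $x^0$ is a limit cycle, and $k\ne0$.*

*(a) As $\nu\to k/P$,*

$$(\nu-k/P)^2\,\mathsf W(\nu)\to(k/P)^2\sigma^2\,\hat r_k\hat r_k^\dagger .$$

*(b) For tapers with $\int_0^1uh(u)\,du=0$,*

$$\frac1T\,\hat s_h(k/P)\;\Rightarrow\;\frac{2\pi ik}{P}\,\hat r_k\,\sigma\int_0^1h(u)\mathcal B(u)\,du. \tag{21}$$

*The convergence is joint over finitely many $k$ and $h$, with one standard Brownian motion $\mathcal B$.*

*(c) For the single population of Sec. V, $\sigma>0$ if and only if $Z_0(t)$ is not constant.*

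*(d) If, moreover, $g$ is Lorentzian and $I=Ky$, $\tau\dot y=-y+s_0$, then $\sigma>0$.*

Equation (21) is the law produced, to first order, by a signal $r^0(t+\vartheta(t))$ whose time shift $\vartheta$ is a linear drift plus a Brownian motion of variance $\sigma^2t/N$. This is the sense in which the phase diffuses. The condition on $h$ removes the drift. The model in (d) is the standard QIF model of inhibitory gamma oscillations [14].

*Proof.* (a) By Eq. (8), the periodic solution of Eq. (14) is

$$\Lambda_\nu(t)=\sum_{k}\frac{(k/P)\,\hat r_ke^{2\pi ikt/P}}{\nu-k/P}\,\ell(t)+\int_0^\infty e^{-i\omega u}C\,\Pi_s(t+u,t)\,du .$$

Thus $(\nu-k/P)B_\nu\to(k/P)\hat r_ke^{2\pi ikt/P}Z$ in $C^1$. Shifting $m$ in Eq. (12) gives $\mathcal W[e^{2\pi ikt/P}Z](k/P)=\mathcal W[Z](0)$. The continuity in Proposition 2 finishes the argument.

(b) The replacement of $Y$ by $Y^{\rm lin}$ and Eq. (16) hold at every frequency. Put $H(u)=\int_u^1h$. At $\omega=2\pi k/P$, the periodic function $e^{-i\omega t}\dot r^0$ has mean $i\omega\hat r_k$. Equation (8) therefore gives

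$$T^{-1}(\psi\mathbb 1+\lambda D)=i\omega\hat r_k\,H(t/T)Z(t)+O(1/T).$$

Since $\int H=\int uh=0$, Proposition 2(ii) applies. The limiting scalar factors have covariance $\sigma^2\int H\tilde H$, which is that of $\sigma\int H\,d\mathcal B=\sigma\int h\mathcal B\,du$.

(c) Here $Za=Z_0$. If it is constant, each integral in Eq. (20) vanishes, because $q\Phi(P)=m$.

Conversely, $g$ has finitely many zeros, so $G(1/(nP))>0$ for some integer $n\ge2$. At this rate, $u=n\Phi(t)$ maps $[0,P]$ bijectively onto $[0,1]$. The integrals with $q=nm$ are proportional to the Fourier coefficients of the real function $Z_0$ in the variable $u$. They all vanish only if $Z_0$ is constant.

(d) Let $g$ have center $\zeta$ and half-width $\Delta$, and write $w=v+iu$ with $u>0$. Variables used only for readout do not affect $Z_0$. The model is

$$\dot u=\Delta+2uv,\qquad \dot v=v^2-u^2+\zeta+Ky,\qquad \tau\dot y=-y+u/\pi .$$

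A cycle requires $K\ne0$. With $Z_0=\ell_y/\tau$, the adjoint equations are

$$\dot\ell_u=-2v\ell_u+2u\ell_v-Z_0/\pi,\qquad \dot\ell_v=-2u\ell_u-2v\ell_v,\qquad \dot\ell_y=Z_0-K\ell_v .$$

Suppose that $Z_0$ is constant, and put $\mu=v/u$. Then $\ell_v=Z_0/K$ and $\ell_u=-\mu\ell_v$. Since $\ell\ne0$, we have $Z_0\ne0$, and the first adjoint equation becomes

$$\dot\mu=K/\pi-2u(1+\mu^2). \tag{22}$$

Comparing this with $\dot\mu$ computed from the model gives

$$\zeta+Ky-\Delta\mu=Ku/\pi-u^2(1+\mu^2).$$

By Eq. (22), the right side has derivative $(\dot u-2uv)\dot\mu=\Delta\dot\mu$. Hence $Ky=2\Delta\mu+\text{const}$, and the synaptic equation yields

$$u\,\big[K/\pi+4\Delta\tau(1+\mu^2)\big]=2\Delta\mu+\text{const}.$$

The function $\mu(t)$ is analytic. It is not constant, since otherwise $y,u,v$ would all be constant. So $u$ is a rational function of $\mu$, with no pole on the range of $\mu$ because $u$ is bounded. Equation (22) is then a smooth autonomous scalar equation with a nonconstant periodic solution, which is impossible. ∎

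## VII. Discussion

Equation (15) requires only the periodic solutions of one linear system and of the single-neuron equation. It covers projections that overlap or lie inside feedback loops. Locked neurons are absent from the sum (12). They shape the gain $B_\nu$ but generate no continuous spectrum of their own at this order.

Equation (20) has a simple heuristic reading. A neuron that fires $m$ times in $q$ cycles pushes the rhythm steadily, in a direction set by its initial phase. About $N/t$ neurons remain near such a resonance for a time $t$, and each shifts the rhythm by about $t/N$. The resulting variance is of order $t/N$.

This mechanism uses the fact that QIF neurons lock only at integer ratios, so that drifting neurons are present at the fractional ones. The smaller diffusion constants in [10] concern other models, with $T\to\infty$ taken at fixed $N$. Theorem 2 makes no claim about that order of limits.

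Our results have three main limitations. The exponent $1/45$ comes from worst-case estimates, so the proof does not reach the times $T\gtrsim N$ simulated in [5]. The network starts in the microscopic state associated with the attractor. Finally, nonrational densities and transmission delays are excluded.

## VIII. Conclusion

We have derived and proved a formula for the cross-spectra of selective subpopulations in modular QIF networks, at stable equilibria and on stable limit cycles. It contains the mixture law as the unbiased case and gives its replacement when selection depends on excitability. Near the harmonics of a collective rhythm, it yields phase diffusion of order $1/N$, generated by neurons whose rates are commensurate with the rhythm.

## Appendix A. Firing rates under periodic input

Let $M(\eta)$ be the monodromy matrix of Hill's equation and $\mathcal T=\operatorname{tr}M$. We use the following standard facts [11].

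- Gaps are the intervals where $|\mathcal T|>2$.
- A root of $\mathcal T=\pm2$ is either simple, and bounds a gap, or double, with $M=\pm\mathbb 1$ and $|\mathcal T|<2$ on both sides.
- The rate $\rho(\eta)$ is continuous and nondecreasing. It lies in $\mathbb Z/P$ on gaps and satisfies $\mathcal T=2\cos\pi P\rho$ elsewhere.

At a double root $\eta_0$, the matrix $(M\mp\mathbb 1)/(\eta-\eta_0)$ is analytic, and its discriminant $(\mathcal T^2-4)/(\eta-\eta_0)^2$ is negative. So $w$ extends analytically through $\eta_0$ with $\operatorname{Im}w>0$. We count such points as part of the bands.

On a band, differentiating $\dot w=w^2+\eta+I_p^0$ in $\eta$ gives

$$\frac d{dt}\frac{\partial_\eta w}{\operatorname{Im}w}=2i\,\partial_\eta w+\frac1{\operatorname{Im}w}.$$

Average the real part over a period and apply Jensen's inequality. This gives the Deift–Simon bound [15],

$$\frac{d\rho}{d\eta}=\frac1{2\pi}\Big\langle\frac1{\operatorname{Im}w}\Big\rangle\ge\frac1{2\pi^2\rho}.$$

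Sturm comparison gives $|\pi^2\rho^2-\eta|\le\max|I^0|$ when $\rho>0$. Since $g_p\lesssim(1+\eta^2)^{-1}$,

$$G_p(\rho)\lesssim\frac{\rho}{1+\rho^4}\quad(\rho\ge0),\qquad \mathbb E\rho^{\,b}<\infty\quad(0<b<2). \tag{A1}$$

At a gap edge, $d\eta/d\rho=-2\pi P\sin(\pi P\rho)/\mathcal T'\to0$. Thus $G_p$ is continuous, and it remains so after multiplication by any bounded function that is continuous inside the bands.

For a complex bias $z$ with $\operatorname{Im}z>0$, we have $\frac d{dt}\operatorname{Im}(-\dot u\bar u)=|u|^2\operatorname{Im}z$. The period map therefore sends the closed upper half-plane, including $\infty$, into the open one. It has a unique fixed point $w(z,0)$ there, which is attracting and analytic in $z$. By continuity of simple fixed points, $w(z,0)\to w(\eta,0)$ as $z\to\eta$ whenever $|\mathcal T(\eta)|\ne2$.

Uniqueness identifies $w_k^0(t)$ with $w(z_k,t)$. The matrix $f'(x^0)$ is block triangular, with blocks $2w_k^0$ and $-\Gamma$. It therefore generates an exponentially stable linear system.

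## Appendix B. Mean response to a prescribed input

Prescribe a small, bounded, measurable, nonrandom function $Y$ in place of the actual fluctuation. The corresponding time integral of $I-I^0$ is

$$X(t)=JY(t)+K\int_0^te^{-\Gamma(t-t')}FY(t')\,dt'.$$

We have $\|X\|\lesssim\|Y\|$ in both $L^1$ and $L^\infty$. Omitting the population index, the variable $U=V-X$ has no synaptic jumps and obeys

$$\dot U=(U+X)^2+\eta+I^0. \tag{B1}$$

Let $n^Y$ be its spike count, with the initial state of Sec. III. Let $x^0+\xi^Y$ solve Eq. (7) with the same input:

$$\xi^Y=DY+\int_0^t[f(x^0+\xi^Y)-f(x^0)]\,dt'. \tag{B2}$$

The stability established in Appendix A gives $\|\xi^Y\|_\infty\lesssim\|Y\|_\infty$. We claim that

$$\mathbb E[a\,n^Y(t)]=\int_0^t(r^0+C\xi^Y)\,dt'. \tag{B3}$$

This is the reduction of [1,2]. We prove it in a form that includes locked neurons, using Herglotz functions as in the theory of rotation numbers [16].

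Replace $\eta$ in Eq. (B1) by $z$ with $\operatorname{Im}z\ge0$. The flow is Möbius and preserves the closed upper half-plane. For any $\kappa>0$,

$$\frac d{dt}\log(U+i\kappa)=U+\Omega,\qquad \Omega=\frac{(2X-i\kappa)U+X^2+z+I^0}{U+i\kappa}.$$

Fix $t$ and define

$$\mathcal N(z,U(0))=\frac1\pi\Big\{\arg(U+i\kappa)\Big|_0^t-\operatorname{Im}\int_0^t\Omega\,dt'\Big\}.$$

For a solution in the open half-plane, $\mathcal N=\pi^{-1}\operatorname{Im}\int_0^tU\,dt'$. For a real solution, $\mathcal N$ is the spike count, since the argument jumps by $\pi$ at each reset.

The function $\Omega$ is continuous at $U=\infty$, so $\mathcal N$ is continuous wherever $U(0)$ and $U(t)$ are finite. Taking $\kappa=\sqrt{1+|z|}$ and using $|U+i\kappa|\ge\max(|U|,\kappa)$ gives

$$0\le\mathcal N\lesssim(1+t)\sqrt{1+|z|}. \tag{B4}$$

For real $\eta$, $\mathcal N$ is a bounded harmonic function of $U(0)$. In a band, the initial potential has the Lorentzian law given by the Poisson kernel at $w(\eta,0)$. Hence

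$$\mathbb E[n^Y(t)\,|\,p,\eta]=\mathcal N(\eta,w(\eta,0)).$$

In a gap this identity is immediate.

Now start from $U(0)=w(z,0)$ and set $\Psi(z)=\pi^{-1}\int_0^tU\,dt'$. The functions $\Psi$, $U(0)$ and $U(t)$ map the upper half-plane analytically into itself, so they have finite boundary values almost everywhere. Consequently $\operatorname{Im}\Psi(\eta+i0)=\mathbb E[n^Y(t)|p,\eta]$ almost everywhere.

Bound (B4) excludes both a singular measure and a linear term in the Herglotz representation of $\Psi$. Therefore

$$\Psi(z)=\text{real constant}+\frac1\pi\int\Big(\frac1{\eta-z}-\frac\eta{1+\eta^2}\Big)\mathbb E[n^Y(t)\,|\,p,\eta]\,d\eta .$$

Take $\operatorname{Im}\sum_kc_k\Psi(z_k)$ in each population and use Eq. (5). At $z_k$ we have $U=w_k-X$, and the real terms drop out because $\operatorname{Im}\sum c_k=0$. Summing over populations proves Eq. (B3).

## Appendix C. Proof of Proposition 1

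Norms refer to $[0,T]$. We use two standard inequalities.

- For independent centered real variables and $1\le b\le2$, $\mathbb E|\sum\zeta_j|^b\le2\sum\mathbb E|\zeta_j|^b$ [17].
- If a function of $N$ independent variables changes by at most $c$ when one variable is altered, it exceeds its mean by $u$ with probability at most $\exp(-2u^2/(Nc^2))$ [18].

Put $\varepsilon=T^4N^{-1/2}$ and $\varepsilon_\infty=T^7N^{-1/2}$. Let $\mathcal Y$ be the class of functions with $\|Y\|_1\le\varepsilon$, $\|Y\|_\infty\le\varepsilon_\infty$, and total variation at most $c_1T$, where $c_1$ is a sufficiently large constant. For large $N$, $|X|\le1$ on this class.

**Step 1: sensitivity of one neuron.** If $\eta\le-\max|I^0|-5$, the neuron starts below $U=-1$, and $\dot U<0$ at $U=-1$. It never fires and can be ignored.

For the other neurons, put $\kappa=\sqrt{1+|\eta|}$ and $U=-\kappa\cot\phi$, with $\phi(0)\in[0,\pi)$. Then

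$$\dot\phi=\kappa-X\sin2\phi+\kappa^{-1}(X^2+\eta-\kappa^2+I^0)\sin^2\phi,\qquad n^Y=\lfloor\phi/\pi\rfloor. \tag{C1}$$

Since $\eta-\kappa^2$ is bounded, $\dot\phi=\kappa+O(|\sin\phi|)$. The first and second derivatives of the right side in $(\phi,X)$ are bounded uniformly in $\eta$.

For the free neuron, let $\mathcal R^2=\kappa^2u^2+\dot u^2$. Hill's equation preserves area, so an infinitesimal phase perturbation is multiplied by $\mathcal R(t')^2/\mathcal R(t)^2$ between $t'$ and $t$. Also $|\dot{\mathcal R}/\mathcal R|\lesssim1$, so $M$ is uniformly bounded in the coordinates $(\kappa u,\dot u)$.

In a band, $|\mathcal T|\le2$ and the Cayley–Hamilton theorem give $\|M^{\pm n}\|\lesssim1+n$. In a gap, the attracting orbit is the growing Floquet solution, so $\mathcal R(t+P)>\mathcal R(t)$. In both cases the amplification factor is $O(T^2)$ for $0\le t'\le t\le T$.

Variation of constants now gives

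$$\|\phi^Y-\phi^0\|_\infty\lesssim T^2\big(\varepsilon+T\|\phi^Y-\phi^0\|_\infty^2\big),$$

and likewise on every initial subinterval. As $T^5\varepsilon\to0$, continuity implies $\|\phi^Y-\phi^0\|_\infty\le\delta$, with $\delta\lesssim T^2\varepsilon$.

For $Y,Y'\in\mathcal Y$, the phase difference solves a linear equation with forcing $O(|X-X'|)$. Its coefficient differs from the free variational coefficient by $O(\delta+|X|)$, which has bounded integral. Hence

$$\|\phi^Y-\phi^{Y'}\|_\infty\lesssim T^2\|Y-Y'\|_1 .$$

In a fixed neighborhood of $\pi\mathbb Z$ we have $\dot\phi\ge\kappa/2$. A small phase difference $d$ therefore moves each spike by at most $2d/\kappa$. There are $O(\kappa T)$ spikes, so

$$\|n^Y-n^{Y'}\|_1\lesssim T^3\|Y-Y'\|_1, \tag{C2}$$

$$|n^Y-n^0|\le1,\qquad n^0(t-2\delta)\le n^Y(t)\le n^0(t+2\delta), \tag{C3}$$

where $n^0=0$ at negative times.

**Step 2: size of the free noise.** Uniformly over neurons, $n^0(t)=\rho t+O(1)$. At multiples of $P$ this is the usual rotation-number bound. Between them it follows from $\dot\phi=\kappa+O(1)$ and $\pi\rho=\kappa+O(1)$.

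By Eq. (A1) and [17], the sample mean of $a\rho$ has error $O(N^{1/b-1})$ in probability for every $1<b<2$. To the bounded remainders apply [18] on a time grid of mesh $1/N$, and use monotonicity of the counts between grid points. Equation (B3) with $Y=0$ shows that $Y^0$ is centered. Taking $b$ close to 2, we obtain, with probability tending to one,

$$\sup_{t\le T+1}|Y^0(t)|\le T^{3/2}N^{-1/2}. \tag{C4}$$

**Step 3: the input barely changes the microscopic noise.** For $Y\in\mathcal Y$, define

$$\mathcal E(Y)=\frac1N\sum_ja_j(n_j^Y-n_j^0)-\mathbb E[a(n^Y-n^0)].$$

By Eqs. (C2) and (C3), each summand is bounded and has $L^1$ norm $O(T^3\varepsilon)$. For fixed $Y$, independence and the Cauchy–Schwarz inequality give

$$\mathbb E\|\mathcal E(Y)\|_1\lesssim\sqrt{T^4\varepsilon/N}=T^4N^{-3/4}.$$

Each component of $Y$ is a difference of monotone functions with range $O(T)$. Monotone staircases on a square grid of mesh $d$ approximate these functions within $O(Td)$ in $L^1$, and there are $e^{O(T/d)}$ such staircases. Thus $\mathcal Y$ contains an $L^1$ net of radius $\varrho=T^4N^{-2/3}$ with $e^{O(T^2/\varrho)}$ elements.

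Altering one neuron changes $\|\mathcal E(Y)\|_1$ by $O(T^3\varepsilon/N)$. Apply [18] with a union bound over the net, and extend to $\mathcal Y$ by Eq. (C2). With probability tending to one,

$$\sup_{Y\in\mathcal Y}\|\mathcal E(Y)\|_1\lesssim T^4N^{-3/4}+T^3\varepsilon\sqrt{\frac{T^2}{\varrho N}}+T^3\varrho\lesssim T^7N^{-2/3}. \tag{C5}$$

Because this bound is uniform, it applies to an input generated by the neurons themselves.

**Step 4: closing the loop.** Assume (C4) and (C5), and let $Y$ be the actual fluctuation. Let $t_*$ be the supremum of the times $t\le T$ for which $Y\mathbf 1_{[0,t)}$ satisfies the two norm bounds of $\mathcal Y$. Monotonicity of the counts gives the variation bound, so $Y_*=Y\mathbf 1_{[0,t_*)}\in\mathcal Y$.

The phases are continuous, so $n_j=n_j^{Y_*}$ on the closed interval $[0,t_*]$. In particular, spikes do not accumulate there. Put $\Theta=Y^0+\mathcal E(Y_*)$ and $\xi=\xi^{Y_*}$. Equations (B2) and (B3) give, for $t<t_*$,

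$$Y=\Theta+\int_0^tC\xi\,dt',\qquad \xi=D\Theta+\int_0^t(A\xi+Q)\,dt',$$

where $|Q|\lesssim|\xi|^2\lesssim\varepsilon_\infty^2$. Solving for $\xi$ yields

$$Y(t)=\Theta(t)+\int_0^t\big[CD\Theta+\mathcal K(t,t')(AD\Theta+Q)\big]dt',\qquad \mathcal K(t,t')=\int_{t'}^tC\,\Pi(t'',t')\,dt''.$$

By Eq. (8), $\mathcal K=[r^0(t)-r^0(t')]\ell(t')+O(1)$ is bounded. The same formula with $\Theta=Y^0$ and $Q=0$ gives $Y^{\rm lin}$. On $[0,t_*]$ we conclude that

$$\|Y-Y^{\rm lin}\|_1\lesssim T\big(T^7N^{-2/3}+T\varepsilon_\infty^2\big)\lesssim T^8N^{-2/3},\qquad \|Y^{\rm lin}\|_1\lesssim T^{7/2}N^{-1/2}.$$

Both bounds are $o(\varepsilon)$. Since the weights are nonnegative, Eqs. (C3) and (C4) also give

$$|Y(t)|\lesssim T^{3/2}N^{-1/2}+\delta=o(\varepsilon_\infty)\qquad(t\le t_*).$$

If $t_*<T$, right-continuity of $Y$ would extend both norm bounds beyond $t_*$. Hence $t_*=T$, and Eq. (11) follows. ∎

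## Appendix D. Proof of Proposition 2

The vector in the proposition is $N^{-1/2}\sum_j(\zeta_j-\mathbb E\zeta_j)$, with independent summands

$$\zeta_j=T^{-1/2}\int_0^T\psi_h\,a_j\,dn_j^0 .$$

Any part of $\zeta_j$ bounded by a constant times $T^{-1/2}(1+\rho_j)$ can be discarded. By Eq. (A1) and [17], its contribution is $O(T^{-1/2}N^{1/b-1/2})$ in probability, which tends to zero for $b$ close to 2.

This removes the $O(1/T)$ remainder and the last incomplete period. It also removes the conditional mean of $\zeta_j$ given $(p_j,\eta_j,a_j)$. Indeed, the conditional mean of $dn_j^0$ is periodic with mass $\rho_jP$ per period, while

$$\sum_{0\le l<\lfloor T/P\rfloor}h\big((lP+t)/T\big)e^{-i\omega lP}=O(1)\qquad(0\le t\le P).$$

This estimate follows from summation by parts in case (i), and from $\int h=0$ in case (ii). Nothing then remains of the locked neurons.

For a drifting neuron, Eq. (9) shows that $dn^0-d\Phi$ is the differential of the bounded sawtooth

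$$\frac12-\{\theta+\Phi\}=\sum_{q\ne0}\frac{e^{2\pi iq(\theta+\Phi)}}{2\pi iq},$$

where braces denote the fractional part. Integrate by parts, and freeze $h$ on each period. The boundary terms, the term containing $h'$, and the freezing error are all $O(T^{-1/2})$. Since $\Phi(t+P)=\Phi(t)+\rho P$, what remains is

$$\zeta_h^\circ=\sum_{q\ne0}e^{2\pi iq\theta}\,\tilde b_q\,\mathcal F_h(\nu-q\rho),$$

where

$$\tilde b_q=-\frac1{2\pi iqP}\int_0^Pe^{2\pi iq\Phi}\,\partial_t\big(e^{-i\omega t}B\big)a\,dt,\qquad \mathcal F_h(v)=\frac P{\sqrt T}\sum_lh(lP/T)e^{-2\pi ivlP}.$$

We have $|\tilde b_q|\lesssim1/|q|$. At $\rho=\rho_{qm}$, another integration by parts gives $\tilde b_q=b_q$.

The variable $\zeta^\circ_h$ is centered. It is $O(\sqrt T)=o(\sqrt N)$, because the sawtooth is bounded. Lindeberg's condition therefore holds, and it remains to find the covariances. Averaging over $\theta$ gives

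$$\mathbb E\,\zeta^\circ_h\zeta_{\tilde h}^{\circ\dagger}=\sum_p\sum_{q\ne0}\int G_p(\rho)\,\mathbb E[\tilde b_q\tilde b_q^\dagger|p,\rho]\;\big(\mathcal F_h\overline{\mathcal F_{\tilde h}}\big)(\nu-q\rho)\,d\rho. \tag{D1}$$

The kernel $\mathcal F_h\overline{\mathcal F_{\tilde h}}$ has period $1/P$. By Parseval's identity, its integral over a period tends to $\int h\tilde h$, and its absolute integral stays bounded. Summation by parts gives

$$|\mathcal F_h(v)|\lesssim T^{-1/2}/|\sin\pi Pv|.$$

The kernel is thus an approximate identity for $(\int h\tilde h)\sum_m\delta(v+m/P)$.

By Appendix A, the factor multiplying it in Eq. (D1) is continuous and is $O(q^{-2}(1+|\rho|)^{-3})$. Cutting the $\rho$ axis into intervals of length $1/(|q|P)$ shows that the $q$th integral converges and is $O(q^{-2})$ uniformly in $T$. Dominated convergence gives the limit $\mathcal W[B](\nu)\int h\tilde h$.

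The same bounds apply to the terms of Eq. (12), locally uniformly in $\nu$ and $B\in C^1$. This proves the convergence and continuity of that series.

In case (ii), $\zeta_h^\circ$ is real and the proof is complete. In case (i), the covariance without complex conjugation contains the kernel $\mathcal F_h(\nu-q\rho)\mathcal F_{\tilde h}(\nu+q\rho)$. Since $2\nu P\notin\mathbb Z$, at least one factor is $O(T^{-1/2})$ at each $\rho$. The other has bounded mean square, uniformly in $q$. This covariance therefore tends to zero, and the limit is circular. ∎

## References

1. E. Montbrió, D. Pazó, and A. Roxin, Phys. Rev. X **5**, 021028 (2015).
2. V. Klinshov, S. Kirillov, and V. Nekorkin, Phys. Rev. E **103**, L040302 (2021).
3. V. V. Klinshov and S. Yu. Kirillov, Phys. Rev. E **106**, L062302 (2022); arXiv:2205.01984.
4. V. V. Klinshov, P. S. Smelov, and S. Yu. Kirillov, Chaos **33**, 061101 (2023).
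5. S. Yu. Kirillov, O. A. Goryunov, J. Zhu, and V. V. Klinshov, "Shot noise generated by subpopulations of neural networks," arXiv:2605.16982 (2026).
6. M. A. Buice and C. C. Chow, PLoS Comput. Biol. **9**, e1002872 (2013); S.-W. Qiu and C. C. Chow, arXiv:1805.03601 (2018).
7. O. E. Omel'chenko and G. A. Gottwald, arXiv:2511.03700 (2025).
8. J. Chevallier, arXiv:1611.02008 (2016); E. Löcherbach, arXiv:2201.09255 (2022).
9. N. Brunel and V. Hakim, Neural Comput. **11**, 1621 (1999); A. Pikovsky and S. Ruffo, Phys. Rev. E **59**, 1633 (1999).
10. A. Pikovsky, F. Bagnoli, and S. Iubini, arXiv:2601.05963 (2026).
11. W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966); M. S. P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).
12. C. R. Laing and O. E. Omel'chenko, Biol. Cybern. **117**, 259 (2023).
13. G. Dumont, G. B. Ermentrout, and B. Gutkin, Phys. Rev. E **96**, 042311 (2017).
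14. F. Devalle, A. Roxin, and E. Montbrió, PLoS Comput. Biol. **13**, e1005881 (2017).
15. P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).
16. R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).
17. B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).
18. C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.
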